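# A short proof of the dynamic router decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy and Parter showed how to maintain, deterministically, a decomposition of a fully dynamic graph into low-diameter routers, each with a sparse spanning subrouter. This yields dynamic spanners with sublogarithmic stretch and small worst-case update time. We give a short proof of their full theorem, with better parameters. Apart from textbook algorithms, it uses only the Gabber–Galil expander.

## 1. Introduction

A *demand* assigns nonnegative values to pairs of vertices. It is *$w$-restricted* if the pairs containing any vertex $v$ have total value at most $w(v)$. A graph is a *$(w,d,\eta)$-router* if every $w$-restricted demand can be routed in it, fractionally, on paths of at most $d$ edges, with at most $\eta$ units of flow on each edge. A number $\Delta$ in place of $w$ denotes the constant weighting.

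**Theorem 1.** Let $2\le k\le(\log n)^{1/4}$ and $\Delta\ge1$ be integers, and let $1/k\le\delta\le1/2$. Let $G$ be a simple $n$-vertex graph, initially without edges, that undergoes polynomially many edge insertions and deletions. For
$$d=k^3(1/\delta)^{O(1/\delta)},\qquad \eta=n^{O(1/k)},$$
a deterministic algorithm maintains:

1. Edge-disjoint subgraphs $C$ of $G$, called *clusters*, with $\sum_C|V(C)|\le n^{1+O(1/k)}$. Each is a $(\deg_C,d,O(d))$-router. At most $\Delta n^{1+O(1/k)}$ *leftover* edges lie in no cluster.
2. For each cluster $C$, a subgraph $C'\subseteq C$ with $V(C')=V(C)$ that is a $(\Delta,d,\eta)$-router, where $\sum_C|E(C')|\le\Delta n^{1+O(1/k)}$.
3. A graph $H\subseteq G$ with at most $\Delta n^{1+O(1/k)}$ edges that contains every leftover edge and every $C'$.

In the worst case, an update takes time $n^{O(\delta)}$ and changes $n^{O(1/k)}$ edges of $H$.

As in [CP], $H$ is maintained explicitly, while the decomposition is reported after each update by a pointer to an up-to-date copy of a data structure.

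### Previous work

The main theorem of Chuzhoy and Parter [CP, Theorem 1.3] is this statement with $d=k^{19}2^{O(1/\delta^6)}$ and with congestion $n^{O(1/k)}$ in item 1. It assumes $512\le k\le(\log n)^{1/49}$, $\delta<1/400$, $\Delta\ge n^{20/k}$ and at most $n^2$ updates. Our $d$ is $n^{O(1/k)}$, so Theorem 1 implies theirs.

To my knowledge, theirs is the only previous proof. It builds a hierarchical router out of stars, prunes it level by level, and embeds it by repeated attempts interleaved with a decremental clustering. The embedding relies on two major theorems of Chuzhoy [Chu], on hierarchical well-connected graphs and on decremental all-pairs shortest paths. A further hierarchy maintains the graphs $C'$.

Related results give parts of the picture. The decompositions of [HHT, HLS] allow routing paths to leave their cluster. Haeupler and Roeyskoe [HR] prune a router in worst-case time once an embedding is given. Bodwin et al. [BHHT] give a simple existence proof for length-constrained expander decompositions.

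### What is new

The main contribution is the proof, which rests on four simplifications.

- **One induction routes arbitrary pairs** (Section 3). It needs no dynamic shortest-path structure.
- **We embed the expander before choosing the cluster** (Section 5). We try to embed a spectral expander on all vertices. On any set that still has small diameter afterwards, the attempt has succeeded completely. A large such set induces a spectral expander.
- **A single mixing estimate gives both routers** (Section 4). Pruning uses two threshold rules, and $C'$ is maintained by a rounded random walk. Neither needs a hierarchy.
- **Insertions need no levels of density** (Section 6). Inserted and pruned edges are simply decomposed afresh.

Several ingredients are borrowed. Section 3 plays a version of the distanced matching game [Chu] (see also [HHG]), recursing on groups as in [CGL+, CS]. The idea of embedding a fixed expander by routing prescribed pairs appears in [Chu]. From [CP] we take the dichotomy "find a large ball or recurse", the view of a cluster as a union of embedding paths, and our second pruning rule. The first pruning rule follows Upfal [Upf]. The reduction from worst-case updates to batches follows [NSW, JS].

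### Parameters

Throughout, let
$$\rho=n^{1/k},\quad \kappa=n^{1/k^2},\quad \ell=\lceil3/\delta^2\rceil,\quad s=18\ell^2,\quad L=\lceil2/\delta\rceil,\quad h=16k^2+2,\quad p=hs^L.$$
Embedding paths will have length at most $p$, and we take $d=9kp$.

We assume that $n$ exceeds a suitable absolute constant; otherwise all edges can be leftover. Since $\log\kappa\ge\sqrt{\log n}$ and $k\le(\log n)^{1/4}$, **each quantity below of size $(k\log n)^{O(k)}$ is at most $\kappa$, and hence at most $\rho$.** This covers every fixed polynomial in $k$, $p$ and $\log n$. We use it without comment.

Walks are shortcut to simple paths when needed. We write $\|\cdot\|$ for the Euclidean or operator norm and $J$ for the all-ones matrix.

## 2. Three known tools

The first is ball growing [Awe].

**Lemma 2 (carving).** Let $\beta>1$ and let $t,r$ be positive integers. Suppose a multigraph has $m<\beta^t$ edges, and a set $Y$ of at most $\beta^t$ items is placed on its vertices. In time $O(\beta(m+|Y|))$ we can find disjoint groups containing at least $|Y|/\beta$ items in total, such that items in the same group are within distance $4tr$, and items in different groups are at distance more than $r$.

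*Proof.* Pick a remaining item, and let $B_i$ be the ball of radius $ir$ around it in the remaining graph. Let $a_i$ count the remaining items in $B_i$, and let $b_i$ be one plus the number of remaining edges incident to $B_i$. Take the least $i$ with $a_{i+1}\le\beta a_i$ and $b_{i+1}\le\beta b_i$. Since $1\le a_ib_i\le\beta^{2t}$, we have $i\le2t$.

Make the items in $B_i$ a group, discard the other items in $B_{i+1}$, delete the vertices of $B_i$, and repeat. At least a $1/\beta$ fraction of the items is grouped. The cost $O(a_{i+1}+b_{i+1})$ is charged to the grouped items and deleted edges.

Every remaining item stays at original distance more than $r$ from all deleted vertices. Indeed, by induction its $r$-ball was intact before the step, so if this ball met $B_i$, the item would lie in $B_{i+1}$. This gives the separation. ∎

The second is the sparsity of "parallel greedy" graphs, proved in this form by Bodwin et al. [BHHT].

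**Lemma 3.** Let $K$ be a positive integer. Suppose a graph on $N<K^\ell$ vertices is a disjoint union of matchings $M_1,M_2,\dots$, where the ends of each edge of $M_i$ are at distance more than $2\ell$ in $M_1\cup\dots\cup M_{i-1}$. Then it has at most $\ell KN$ edges.

*Proof.* Call a walk *rising* if each edge comes from a later matching than the previous edge. Suppose two distinct rising walks of length $\ell$ have the same start and end. Remove their common final edges. The two last edges are now distinct and adjacent, so one of them is later than all other edges of both walks. Those other edges join its ends by a walk shorter than $2\ell$, a contradiction. So each vertex starts at most $N$ rising walks of length $\ell$.

Now perform $\ell$ rounds. In each, every vertex simultaneously removes its $K$ latest remaining edges, or all of them if it has fewer. If an edge $e$ survives $j$ rounds, then each end $v$ of $e$ starts at least $K^j$ rising walks of length $j$ whose edges are later than $e$. This follows by induction, because in round $j$ the vertex $v$ removed $K$ edges later than $e$, each of which had survived $j-1$ rounds. As $K^\ell>N$, no edge survives $\ell$ rounds. ∎

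**Lemma 4 (expanders).** There is an integer $Q=\rho^{O(1)}$ with the following property. For every $N\ge12\rho^2$, we can construct in time $O(NQ)$ a loopless $N$-vertex multigraph $X$ of maximum degree at most $Q$ whose adjacency matrix satisfies
$$\|A_X-(q/N)J\|\le q/\rho^2\qquad\text{for some }q\in[Q/4,Q].$$

*Proof.* For every square $N'$, the Margulis–Gabber–Galil graph is an explicit 8-regular multigraph on $N'$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ ([GG]; see [HLW, Theorem 8.2]). Take $N'\in[N,4N]$. A suitable power has degree $Q=\rho^{O(1)}$ and satisfies $\|A-(Q/N')J\|\le\lambda:=Q/(12\rho^2)$.

Its diagonal entries are at most $\lambda+Q/N'\le2\lambda$, so after removing loops the norm is at most $3\lambda$. Restrict to any $N$ vertices, which cannot increase the norm, and put $q=QN/N'$. ∎

## 3. Routing or separating pairs

**Lemma 5.** Given a multigraph $G$ with $m$ edges and a list $\Pi$ of at most $n^2$ vertex pairs, in time $(m+|\Pi|)n^{O(\delta)}$ we can delete at most $p|\Pi|$ edges so that every pair is *resolved* in one of two ways:

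- It is *routed*: it receives a path of at most $p$ deleted edges. These paths are edge-disjoint.
- It is *separated*: its distance in the remaining graph exceeds $h$.

Without the time bound, greedy routing would prove this. To be fast, we route each group of pairs in a small graph that we embed in $G$.

*Proof.* Put $g=\lceil n^\delta\rceil$ and $K=\lceil n^{\delta^2}\rceil$, so that $K\ge\kappa$ and $K^\ell\ge n^3$. For $j\le L$ we define a procedure $\mathrm{Route}_j(G,\Pi,a)$, where $|\Pi|\le g^j$ and $a\in\{h,s\}$. It achieves the conclusion with $a$ in place of $h$ and $as^j$ in place of $p$.

For $j=0$, one breadth-first search suffices.

For $j\ge1$, split the list into at most $g$ sublists of size at most $g^{j-1}$, and treat them in turn. On each sublist we play the following game repeatedly until all its pairs are resolved. A game deletes at most $as^j$ edges of $G$ per pair that it resolves. Separated pairs stay separated, so this proves correctness.

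**The game.** Let $\Pi$ now denote the unresolved pairs of the sublist. Create an edgeless graph $\Gamma$ on $2|\Pi|$ distinct *terminals*: a source and a sink for each pair, located at the pair's vertices in $G$. Each edge added to $\Gamma$ will represent a path of length at most $a$ in $G$. Repeat the following round.

1. Run $\mathrm{Route}_{j-1}$ with threshold $s$ on the pairs $\Pi$, in a copy of $\Gamma$ with every edge repeated $c=48Ks^L$ times. Remove from $\Gamma$ each edge all of whose copies were deleted. This removes at most $s^j|\Pi|/c\le|\Pi|/(48K)$ edges. Pairs separated by the call are now at distance more than $s$ in $\Gamma$.

2. If the call routed at least half the pairs, translate their paths into paths of length at most $as^j$ in $G$. Greedily choose a maximal edge-disjoint subfamily. Route those pairs, delete their paths from $G$, and **end the game**.

3. Otherwise, find $\Pi'\subseteq\Pi$ with $|\Pi'|\ge|\Pi|/(8K)$ such that every source of $\Pi'$ is at distance more than $2\ell$ in $\Gamma$ from every sink of $\Pi'$.

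4. Find a maximal family of edge-disjoint paths of length at most $a$ in $G$ that match distinct sources of $\Pi'$ to distinct sinks of $\Pi'$, in any pairing.
   - If there are at most $|\Pi'|/3$ paths, delete them from $G$ and **end the game**. At least $|\Pi'|/3$ pairs have both terminals unmatched, and by maximality they are separated.
   - Otherwise add the matching to $\Gamma$, leaving $G$ unchanged.

**The number of rounds.** Removing edges only increases distances, so $\Gamma$ always satisfies the hypothesis of Lemma 3. It therefore has at most $2\ell K|\Pi|<n^3$ edges. Every round but the last adds at least $|\Pi|/(24K)$ edges and removes at most $|\Pi|/(48K)$. So a game has at most $R=96\ell K^2+1$ rounds.

**Implementing step 3.** Apply Lemma 2 to $\Gamma$ with $(\beta,t,r)=(K,\ell,4\ell)$. The items are the sources of the pairs separated by the call. The groups contain at least $|\Pi|/(2K)$ sources and have diameter at most $16\ell^2$.

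Call a terminal *near* a group if it is within distance $2\ell$ of it. A sink is near at most one group, and that is not the group of its own source, since $16\ell^2+2\ell\le s$. Select each group independently with probability $1/2$. Put a pair in $\Pi'$ if its source lies in a selected group and its sink is near no selected group. A pair with a grouped source qualifies with probability at least $1/4$. This event depends on at most two choices, so the method of conditional expectations finds $\Pi'$ deterministically in linear time.

**Implementing step 4.** Attach a super-source and a super-sink, using one edge per terminal. While their distance is at most $a+2$, remove a maximal family of edge-disjoint shortest paths between them. As in Dinitz's algorithm [Din], each such phase takes linear time and increases the distance.

**Running time.** In step 2, an edge of $G$ lies on at most $cR$ translated paths, because it is used at most once per matching. So the greedy choice keeps at least $|\Pi|/(2as^jcR)$ paths. Either ending thus resolves a $1/K^{O(1)}$ fraction of $\Pi$, and a sublist needs $K^{O(1)}$ games.

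Hence, for some $Z=K^{O(1)}$, a sublist needs at most $Z$ rounds in total. Each round costs at most $Z(m+g^j)$, plus a recursive call on at most $Zg^{j-1}$ edges. The time of $\mathrm{Route}_j$ satisfies $T_0(m)\le Z(m+1)$ and
$$T_j(m)\le gZ\bigl(Z(m+g^j)+T_{j-1}(Zg^{j-1})\bigr).$$
By induction, $T_j(m)\le g(3Z^2)^{j+1}(m+g^j)$. For the original list, take the least $j$ with $g^j\ge|\Pi|$. Then $j\le L$, $g^j\le g|\Pi|$ and $(3Z^2)^{L+1}=n^{O(\delta)}$. ∎

## 4. Maintaining one cluster

A *seed* consists of a vertex set $U$, a number $D$, and a family of edge-disjoint paths in $G$. Each path has length at most $p$ and joins two distinct vertices of $U$. Let $A$ be the adjacency matrix of the multigraph on $U$ with one edge per path. We require:

- **(S1)** $\|A-(D/|U|)J\|\le D/\rho$.
- **(S2)** Each vertex has at most $Q$ distinct neighbours in this multigraph, and $D\ge\rho^4Q\Delta$.
- **(S3)** The paths cover at most $\rho|U|$ vertices.

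Since $A$ has zero diagonal, (S1) implies $|U|\ge\rho$.

Over time, paths are *killed*. The cluster $C$ is the union of the live paths, and $W$ is the multigraph on $U$ with one edge per live path. There is an initial round 0, followed by at most $k$ rounds, each of which begins with an adversary killing some paths.

### 4.1 Pruning

**Lemma 6.** By killing further paths we can ensure that after every round:

- **(I1)** Every vertex of $U$ has $W$-degree either $0$ or in $[0.9D,1.05D]$.
- **(I2)** Every vertex of $C$ lies on at least $\Delta$ live paths.

Round 0 leaves at least $D|U|/3$ paths alive. A later round in which the adversary kills $f$ paths kills $O(k^2f)$ paths in total. After linear-time initialization, the work is $O(p)$ per killed path.

*Proof.* Put $\varepsilon=1/(40k)$ and $\theta=\varepsilon/(72p)$.

In round 0 we act as the adversary ourselves. We kill all paths ending at a vertex $w$ whose initial degree satisfies $|\deg_W(w)-D|>D/20$. Such a vertex has $\deg_W(w)\le420(\deg_W(w)-D)^2/D$. By (S1), this kills at most
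$$420\|A\mathbf 1-D\mathbf 1\|^2/D\le420D|U|/\rho^2$$
paths. We also kill all paths through any vertex that initially lies on fewer than $\rho^2\Delta$ paths. By (S2) and (S3), there are at most $\rho^3\Delta|U|\le D|U|/\rho$ of these. So the number $f$ of paths killed directly satisfies
$$f\le\varepsilon^2D|U|/64.\tag{1}$$

If (1) fails in a later round, kill all paths; there are at most $D|U|=O(k^2f)$. In every round where (1) holds, apply the following rules as long as one of them kills something.

- **Rule 1.** If $w\in U$ has lost at least $\varepsilon D$ edges of $W$ in this round, kill all paths ending at $w$.
- **Rule 2.** If a vertex $v$ retains at most a $\theta$ fraction of the paths that contained it at the start of this round, kill all paths containing $v$.

A surviving vertex of $W$ loses at most $(k+1)\varepsilon D\le D/20$ edges over all rounds, which gives (I1). A surviving vertex of $C$ keeps at least $\theta^{k+1}\rho^2\Delta\ge\kappa^{-2k}\rho^2\Delta=\Delta$ paths, which gives (I2). Counters stamped with the round number implement the rules within the stated time.

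It remains to bound the cascade. At any moment between two applications, let $S$ be the set of vertices to which Rule 1 has been applied in this round. Let $y$ count the paths killed in this round by Rule 2, and $z$ all paths killed in this round.

Rule 2 kills at most $2\theta$ times as many paths as $v$ has already lost, and a path has at most $2p$ vertices. So
$$y\le4p\theta z.\tag{2}$$
Each edge that contributed to applying Rule 1 at $w$ was killed directly, by Rule 2, or by Rule 1 at its other end. Using (S1),
$$\varepsilon D|S|\le2(f+y)+\mathbf 1_S^TA\mathbf 1_S\le2(f+y)+D|S|\left(\frac{|S|}{|U|}+\frac1\rho\right).$$

Suppose $|S|\le\varepsilon|U|/4$. As $1/\rho\le\varepsilon/4$, we get $D|S|\le4(f+y)/\varepsilon$. After the direct kills all degrees are at most $2D$, so
$$z\le f+y+2D|S|\le9(f+y)/\varepsilon.$$
With (2) this gives $y\le(f+y)/2$, that is, $y\le f$. Therefore $z\le18f/\varepsilon$ and, by (1), $|S|\le\varepsilon|U|/8$.

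The set $S$ starts empty and grows one vertex at a time, and $\varepsilon|U|/8\ge1$. So the supposition never fails, and $z\le18f/\varepsilon$ holds at the end of the round. Finally, (S1) gives at least $(1-1/\rho)D|U|/2$ initial paths, and round 0 kills at most $\varepsilon D|U|$ of them. ∎

### 4.2 The cluster is a router

Consider a nonempty cluster after any round. Let $U'\subseteq U$ be the set of vertices of positive $W$-degree, and let $P$ be the transition matrix of the random walk of $W$ on $U'$.

**Lemma 7 (mixing).** For all $u,v\in U'$,
$$\frac1{3|U|}\le P^{2k}(u,v)\le\frac2{|U|}.$$

*Proof.* For a distribution $x$ on $U'$, extended by zero to $U$, (I1) gives $xP\le xA/(0.9D)$ entrywise. By (S1),
$$\|xP\|\le\tfrac{10}9\left(|U|^{-1/2}+\|x\|/\rho\right).$$
Iterate this $k$ times, starting from the point mass at $u$. The starting norm contributes $(10/(9\rho))^k\le2^k/n$, so $x_u=P^k(u,\cdot)$ satisfies $\|x_u\|\le1.2|U|^{-1/2}$.

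Let $\pi$ be uniform on $U$. Then $\|x_u-\pi\|^2=\|x_u\|^2-1/|U|\le1/(2|U|)$, and so
$$\langle x_u,x_v\rangle=\frac1{|U|}+\langle x_u-\pi,x_v-\pi\rangle\in\left[\frac1{2|U|},\frac3{2|U|}\right].$$
By reversibility, $P^{2k}(u,v)=\sum_{w\in U'}x_u(w)x_v(w)\deg_W(v)/\deg_W(w)$. The degree ratios lie in $[6/7,7/6]$. ∎

**Lemma 8.** $W$ is a $(\deg_W,4k,24k)$-router, and $C$ is a $(\deg_C,5kp,100kp)$-router.

*Proof.* As in Valiant's scheme [Val], route each pair through a uniformly random vertex $v\in U'$. Each end $u$ reaches $v$ by the $2k$-step walk conditioned to finish there. The upper bound in Lemma 7 gives $|U'|\ge|U|/2$, and then the lower bound gives $1/|U'|\le6P^{2k}(u,v)$.

So our flow is at most six times the flow in which every $u$ sends $\deg_W(u)$ units along the unconditioned walk. That flow is stationary: at each of its $2k$ steps it puts one unit on each edge in each direction. The congestion is therefore at most $24k$.

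In $C$, let each vertex split its demand evenly among the live paths containing it, and send each share to a fixed end of its path. A share is at most 2 units, since a path contributes at most 2 to the degree. So each path carries at most $4p$ units, and the demand that remains is $4p\deg_W$-restricted. Route it in $W$ and replace edges of $W$ by their paths. The length is at most $2p+4kp$, and the congestion is at most $4p+96kp$. ∎

### 4.3 The sparse subrouter

**Lemma 9.** We can maintain a $(\Delta,9kp,n^{O(1/k)})$-router $C'\subseteq C$ with $V(C')=V(C)$ and at most $\Delta|V(C)|n^{O(1/k)}$ edges. Round 0 takes time $D|U|n^{O(1/k)}$. In later rounds, the time and the number of edges added to $C'$ are $n^{O(1/k)}$ per killed path.

*Proof.* The graph $C'$ consists of a core, which connects the vertices of $U'$, and tethers, which attach every vertex of $C$ to the core.

**The core.** A *bundle* is the set of live paths joining one pair of vertices of $U$. The core contains $\min(c,\Delta)$ paths from each bundle of size $c$. A killed core path is replaced when possible.

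Since $c,\Delta\le2D$, the core has at least a $\Delta/(2D)$ fraction of every bundle. A $\Delta$-restricted demand on $U'$ is $(2\Delta/D)\deg_W$-restricted. By Lemma 8, the core therefore routes it with length $4kp$ and congestion $96k$.

**The tethers.** A *tether* of $v$ follows a live path from $v$ to one of its ends, and then takes $2k$ steps in $W$. Each $v\in V(C)$ owns $\Delta$ tethers with distinct first paths, which (I2) permits. After the pruning in each round, we discard the tethers that use a killed path and create all missing tethers together, as follows.

Choose first paths arbitrarily among those not already serving as a first path for the same owner. Then advance the new tethers simultaneously by a rounded random walk (compare [RSW]). If $x$ of them are at $w$, send at most $\lceil xc/\deg_W(w)\rceil$ into each bundle of size $c$ at $w$, spread evenly over its paths. Each path then receives at most $\lceil x/\deg_W(w)\rceil$ of them.

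Let $x_i(w)$ count the new tethers at $w$ after $i$ steps. A path is the first path of at most $2p$ tethers, so $x_0\le2p\deg_W$. By (S3), $\sum_wx_0(w)\le\rho\Delta|U|$. Rounding adds at most one tether per bundle, so by (S2),
$$x_{i+1}\le x_iP+Q\mathbf 1\le x_iP+(2Q/D)\deg_W.$$
Since $\deg_WP=\deg_W$, it follows that
$$x_i\le x_0P^i+(2iQ/D)\deg_W.$$
In particular $x_i\le(2p+1)\deg_W$ for all $i\le2k$, and Lemma 7 gives $x_{2k}(w)\le2\rho\Delta+5kQ$. Summing over the steps and the at most $k+1$ rounds shows:

- **(a)** Each path is used $O(k^2p)$ times by tethers.
- **(b)** At most $\Delta n^{O(1/k)}$ tethers end at any vertex.

**The graph $C'$.** Let $C'$ be the union of the paths that are in the core or are used by a tether. It spans $V(C)$ and has at most $(Q+2k+1)p\Delta|V(C)|$ edges.

To route a $\Delta$-restricted demand, each vertex splits its demand evenly among its tethers, putting at most one unit on each. By (a), this causes congestion $O(k^2p)$. By (b), the core routes the remaining demand with congestion $n^{O(1/k)}$. The total length is at most $2(2k+1)p+4kp\le9kp$.

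A killed path causes at most one replacement in the core and, by (a), $O(k^2p)$ new tethers. Using linked lists and reference counts, creating or discarding a tether costs $O(k(Q+p))$. This gives the stated bounds. ∎

## 5. The static decomposition

**Lemma 10.** In time $mn^{O(\delta)}$, any set of $m$ edges of $G$ can be partitioned into clusters and at most $\Delta n^{1+O(1/k)}$ leftover edges. Each cluster is a seed that has completed round 0, and $\sum_C|V(C)|\le n^{1+O(1/k)}$.

*Proof.* We use a recursive procedure. Its input is a graph $F$ without isolated vertices. The vertex set, of size $N$, stays fixed during the call, and $m$ denotes the current number of edges. While $m\ge\rho^6Q\Delta N$, do the following.

1. Build the expander $X$ of Lemma 4 on $V(F)$. This is possible because $F$ is simple, so $N\ge m/N\ge12\rho^2$. List every edge of $X$ as a pair $\mu=\lfloor m/(pQN)\rfloor$ times, and apply Lemma 5 to a copy of $F$. There are at most $m/(2p)$ pairs, so the remaining graph $F^*$ has at least $m/2$ edges.

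2. Apply Lemma 2 to $F^*$ with $(\beta,t,r)=(\kappa,2k^2,2)$. The items are the edges of $F^*$, each placed at one of its ends. The groups form vertex-disjoint subgraphs, called *pieces*, with at least $m/(2\kappa)$ edges in total. Any two vertices of a piece are within distance $16k^2+2=h$ in $F^*$.

3. If some piece has a vertex set $U$ with $|U|\ge N/\rho$, then no listed pair inside $U$ is separated, so all of them are routed. Their paths form a seed, as checked below. Run round 0, output the cluster, and remove its edges from $F$.

4. Otherwise, recurse on every piece and remove the edges of the pieces from $F$.

When the loop ends, the remaining edges of $F$ become leftover.

**The paths in step 3 form a seed.** Their multigraph is $\mu$ copies of $X[U]$. Put $D=\mu q|U|/N$. Passing to a principal submatrix in Lemma 4 gives
$$\|A-(D/|U|)J\|\le\mu q/\rho^2\le D/\rho,$$
which is (S1). The degree bound on $X$ and the estimate
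$$D\ge\frac{\mu Q}{4\rho}\ge\frac m{8p\rho N}\ge\rho^4Q\Delta$$
give (S2). The paths lie in $V(F)$ and $N\le\rho|U|$, which gives (S3).

**Counting.** By Lemma 6, step 3 removes at least $D|U|/3\ge m/(24p\rho^2)$ edges. Step 4 removes at least $m/(2\kappa)$. So a call has $n^{O(1/k)}$ iterations, and it executes step 4 at most $O(\kappa\log n)\le\kappa^2$ times.

The vertex count drops by a factor of $\rho$ at each level, so the recursion depth is at most $k$. The pieces of one iteration are vertex-disjoint, so the calls at depth $i$ have at most $\kappa^{2i}n\le\rho^2n$ vertices in total. Thus $\sum N\le n^{1+O(1/k)}$ over all calls.

A call itself produces fewer than $\rho^6Q\Delta N$ leftover edges, and $n^{O(1/k)}$ clusters of at most $N$ vertices each. This proves both size bounds. An iteration costs $mn^{O(\delta)}$ apart from recursion, and calls at the same depth have disjoint edge sets. This proves the time bound. ∎

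## 6. Proof of Theorem 1

### 6.1 Handling $k+1$ batches

A *state* is a partition of a graph's edges into clusters and leftover edges, together with the structures of Section 4. An edge is *kept* if it is leftover or lies in some $C'$. We apply a batch of $u$ insertions and deletions to a state in two steps.

1. Remove the deleted leftover edges. In each affected cluster, kill the paths containing a deleted edge and run one round of Lemmas 6 and 9. Drop clusters that become empty.
2. Apply Lemma 10 to the inserted edges together with the undeleted edges of all paths just killed. Add the resulting clusters and leftover edges to the state.

A deleted edge lies on at most one path, so step 2 receives $O(k^2pu)$ edges. Hence **a batch of size $u$ takes time $un^{O(\delta)}$ and creates at most $un^{O(1/k)}$ newly kept edges.**

Consider a state reached from the empty state by at most $k+1$ batches. Each cluster has had at most $k$ rounds after round 0, so Lemmas 8 and 9 apply. Clusters only shrink, and Lemma 10 has been used at most $k+1$ times. The state therefore satisfies items 1 and 2 of Theorem 1, and it has at most $\Delta n^{1+O(1/k)}$ kept edges.

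### 6.2 Worst-case updates

We store states persistently [DSST]. Memory is a binary trie indexed by address, and a write copies one root-to-leaf path. At a cost of a factor $O(\log n)$, applying a batch then creates a new state and leaves the old one intact. We store the edge list of $G$ in the same way and keep a log of the updates.

Let $G_t$ be the graph after $t$ updates, and put $b=\lceil n^{2/k}\rceil$. For each level $0\le j\le k$ and each multiple $t$ of $b^j$, we define a state $S(j,t)$ for $G_t$. For $t\le0$ it is the empty state. For $t>0$:

- $S(k,t)$ arises from the empty state by inserting all edges of $G_t$ as one batch.
- For $j<k$, let $t'$ be the largest multiple of $b^{j+1}$ with $t'\le t-2b^{j+1}$. Then $S(j,t)$ arises from its *parent* $S(j+1,t')$ by applying the net change from $G_{t'}$ to $G_t$ as one batch.

Every state results from at most $k+1$ batches. A batch at level $j$ has size at most $3b^{j+1}$; for $j=k$ this holds because $b^k\ge n^2$. After update $t$ we report $S(0,t)$, which satisfies items 1 and 2.

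For each state, record the list of edges that its batch made newly kept. To *publish* the list, increment a counter for each of its edges. To *withdraw* it, decrement these counters. Let $H$ consist of the current edges of $G$ whose counter is positive.

Work on $S(j,t)$ is spread evenly over the following updates.

| Task | Level $j\ge1$ | Level $0$ |
|---|---|---|
| Compute the state | $(t,\ t+b^j]$ | end of update $t$ |
| Publish its list | $(t+b^j,\ t+2b^j]$ | end of update $t$ |
| Withdraw its list | $(t+6b^j,\ t+7b^j]$ | update $t+7$ |

Since $t'+2b^{j+1}\le t$, a parent is computed and published before work on its child begins.

**Containment.** If $S(j,t_j)$ is an ancestor of $S(0,t)$, then $t-t_j\le3(b+\dots+b^j)\le6b^j$. So after update $t$, the lists of $S(0,t)$ and all its ancestors are published, and none has begun to be withdrawn. Every kept edge of $S(0,t)$ is on one of these lists, and hence lies in $H$.

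**Size.** At any time, at most eight lists per level are wholly or partly published. Each has at most $\Delta n^{1+O(1/k)}$ edges. This completes item 3.

**Time and recourse.** Each level computes, publishes and withdraws at most one state each at a time. Per update, level $j$ spends time $3b^{j+1}n^{O(\delta)}/b^j=n^{O(\delta)}$ and changes at most $3b^{j+1}n^{O(1/k)}/b^j=n^{O(1/k)}$ counters. The updated edge itself accounts for at most one more change to $H$. Summing over the $k+1$ levels proves Theorem 1. ∎

## 7. The spanner consequences

For completeness, we derive the applications stated in [CP, Theorem 1.1].

**Spanners.** Every edge of $G$ is in $H$ or has both ends in some $C'\subseteq H$, which has diameter at most $d$. So with $\Delta=1$, $H$ is a $d$-spanner with $n^{1+O(1/k)}$ edges. For polynomially bounded integer lengths, run one copy of the algorithm for each length class $[2^i,2^{i+1})$. This doubles the stretch and multiplies the size by $O(\log n)$.

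The other applications use the following fact, a version of which is proved in [CP, Section 9].

**Lemma 11.** Let $R$ be a simple $(\Delta,d,\eta)$-router on at most $n$ vertices. Let $F$ be an edge set of maximum degree at most $f$, where $\Delta\ge\rho f\eta$. Then $R-F$ is a $(\Delta,4kd,3\eta)$-router.

*Proof.* Route a given $\Delta$-restricted demand in $R$. Of each flow path that meets $F$, retain only the parts before its first $F$-edge and after its last, and create a residual demand between the two loose ends. A loose end at $v$ comes from flow on an $F$-edge at $v$. So the residual demand at $v$ is at most $f\eta\le\Delta/\rho$.

Repeat on the residual demand, for $2k$ routings in all. The congestions form a geometric series with sum at most $2\eta$. The final residual demand has total value at most $n\Delta/\rho^{2k}=\Delta/n$.

Applied to a single pair with demand $\Delta$, this process completes some flow, so $R-F$ has diameter at most $2kd$. For a general demand, send the final residual along shortest paths of $R-F$. This adds congestion at most $\Delta/n\le\eta$. The last inequality holds because a vertex of degree less than $n$ can send $\Delta$ units with congestion $\eta$. ∎

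**Fault tolerance.** Take any $\Delta\ge\rho f\eta$; note that $\eta$ does not depend on $\Delta$. Apply Lemma 11 to each $C'$. For every edge set $F$ of maximum degree at most $f$, the graph $H-F$ is a $4kd$-spanner of $G-F$. In particular, $H$ is a connectivity certificate against such faults. The least such $\Delta$ gives $fn^{1+O(1/k)}$ edges.

**Low congestion.** Let $\Delta_{\max}$ be the maximum degree of $G$. The edges of $C-F$ form a $\Delta_{\max}$-restricted demand, which $C'-F$ routes with congestion $3\eta\lceil\Delta_{\max}/\Delta\rceil$. The clusters are edge-disjoint, and leftover edges embed into themselves. Randomized rounding [RT] then shows that $G-F$ has an embedding into $H-F$ with length $4kd$ and congestion $O(\eta\lceil\Delta_{\max}/\Delta\rceil+\log n)$. Randomness is used only to prove that this embedding exists.

In all cases the worst-case update time is $n^{O(\delta)}$ and the recourse is $n^{O(1/k)}$.
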